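\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\newcommand{\qed}{\hfill $\Box$}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tdet}{tdet}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf A Cramer formula on tropical curves and an exact geometric realization of the ultradiscrete periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Addition on the Jacobian of an arbitrary tropical curve is realized by stable intersections with explicit tropical hyperplanes.
First, a tropical determinant of distance functions is shown to cut out a given break divisor together with its residual divisor, with no assumption of general position.
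Next, this formula is shown to give both the variables and the time evolution of the ultradiscrete periodic Toda lattice on its whole phase space.
Finally, for a smooth spectral curve of genus $g$, the time evolution is realized by the stable intersection with one tropical plane curve.
The Newton polygon of this curve has the least possible height, and its width is within $4g$ of the least possible width, which is unbounded in every genus.
\end{abstract}

\section{Introduction}
The ultradiscrete periodic Toda lattice (UD-pTL) is a piecewise linear map whose restriction to positive integers is the periodic box-ball system.
Its geometric study began with Kimijima and Tokihiro \cite{KT}.
Inoue and Takenawa \cite{IT1,IT2,IT3} proved that a generic isolevel set is the Jacobian of a tropical hyperelliptic curve, on which the time evolution is a translation.
Tropical Jacobians also arise for generalized Toda lattices \cite{II1} and for dimer models \cite{George}.
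Classically, a translation on a Jacobian is constructed by cutting the curve with auxiliary curves.
Tropical versions of this construction were studied by Vigeland \cite{Vigeland} for cubics and by Nobe \cite{N1} for hyperelliptic curves.

The closest earlier work is that of Nobe \cite{N2}.
He realized the periodic discrete Toda lattice by curve intersections and, noting that no Cramer-type formula was available on the tropical side, obtained curves for the UD-pTL by ultradiscretization.
These curves can share segments with the spectral curve.
The stable intersection may then miss the moving points and be only linearly equivalent to the desired divisor, as in the appendix of \cite{N3}.
Since this divisor class is the same for all states in an isolevel set, it does not locate the moving points.
(See \cite{Morrison,LS} for the gap between stable intersections and tropicalized intersections.)
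We call a realization \emph{exact} if the stable intersection equals the sum of the given points, the residual points, and a divisor independent of the state.

In this paper we prove a Cramer formula that holds on every compact tropical curve (theorem \ref{thm:cramer}).
It gives an exact realization of addition on every tropical Jacobian, and of the UD-pTL for all initial values, including those with singular spectral curves (theorem \ref{thm:toda}).
We then return to the plane.
For a smooth spectral curve we construct an exact realization by one plane curve whose Newton polygon has height $2$ and width less than $\rho+4g$, where $\rho$ is an explicit function of the conserved quantities (theorem \ref{thm:plane}).
We prove that height $2$ and width $\rho$ are necessary (theorem \ref{thm:lower}).
In particular, the curves of \cite{N2} cannot be made exact by changing their coefficients, nor by raising their degree to a bound depending only on $g$.

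Section \ref{sec:add} treats arbitrary tropical curves.
Section \ref{sec:toda} introduces the UD-pTL and realizes it by hyperplanes.
Section \ref{sec:plane} deals with plane curves.
Two proofs are deferred to the appendices.

\section{Addition on tropical curves}
\label{sec:add}
\subsection{Break divisors}
Let $\Gamma$ be a compact connected metric graph of genus $g\geq1$.
We fix a finite set of vertices containing all points $x$ of valence $\val x\neq2$, and enlarge it when convenient.
Edges are closed.
A rational function $f$ is a continuous piecewise linear function with integer slopes.
Let $\ord_xf$ be \emph{minus} the sum of its outgoing slopes at $x$, so that a concave corner is a zero, and put $(f)=\sum_x(\ord_xf)x$.
Linear equivalence is denoted by $\sim$.
For a divisor $N$, the set $R(N)=\{f\mid N+(f)\geq0\}$ is closed under taking minima and adding constants.
The canonical divisor is $K_\Gamma=\sum_x(\val x-2)x$.

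Let $\langle\ ,\ \rangle$ be the inner product on real $1$-chains which assigns to two paths the signed length of their common part.
Given a basis $\alpha_1,\ldots,\alpha_g$ of $\Lambda=H_1(\Gamma,\Z)$, put $\Omega=(\langle\alpha_i,\alpha_j\rangle)$.
A chain $z$ represents the point $(\langle\alpha_j,z\rangle)_j$ of the Jacobian $J(\Gamma)=\R^g/\Omega\Z^g$.
The Abel-Jacobi map sends the boundary of an integral chain to the point represented by that chain.
It is an isomorphism ${\rm Pic}^0(\Gamma)\simeq J(\Gamma)$ \cite{MZ}.

Let $T$ be a spanning tree and $e_1,\ldots,e_g$ the edges not in $T$.
A divisor
\begin{align}
D=P_1+\cdots+P_g,\qquad P_i\in e_i,
\label{eq:break}
\end{align}
is called a break divisor.
We call it interior if no $P_i$ is a vertex.
The set $\B\subset{\rm Sym}^g(\Gamma)$ of break divisors, for all $T$, does not depend on the vertex set.

\begin{theorem}[\cite{MZ,ABKS}]\label{thm:break}
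The map $\B\to{\rm Pic}^g(\Gamma)$ is a homeomorphism.
An interior break divisor is the only effective divisor in its class.
\qed
\end{theorem}

Fix points $A,B\in\Gamma$, possibly equal, and regard them as vertices.
The divisor
\begin{align*}
M=K_\Gamma+A+B
\end{align*}
has degree $2g$.
For $D\in\B$, the residual divisor $\sigma(D)=\sigma_{AB}(D)$ is the break divisor equivalent to $M-D$.
Thus $\sigma$ is a continuous involution of $\B$.
Let $f_D=f^{AB}_D$ be the rational function determined by
\begin{align}
M+(f_D)=D+\sigma(D),\qquad\min f_D=0.
\label{eq:fD}
\end{align}
Note that $f_{\sigma(D)}=f_D$.
Break divisors can be computed by the algorithms of \cite{Backman,GST}.
Our aim is a closed formula for $f_D$.

\subsection{A Cramer formula}
Let $\gamma_0$ be the path in $T$ from $A$ to $B$, and let $\gamma_i$ be the unique cycle in $T\cup e_i$ for $i=1,\ldots,g$.
Put
\begin{align*}
\phi_i(x)=\dist(x,\gamma_i),\qquad i=0,1,\ldots,g,
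\end{align*}
where distances are measured in $\Gamma$.
Distance functions from cycles were used by Zharkov \cite{Zharkov} to describe theta characteristics.

\begin{lemma}\label{lem:phi}
We have $\phi_0,\ldots,\phi_g\in R(M)$.
\end{lemma}

(Proof)\quad
All outgoing slopes of $\phi_i$ are at most $1$.
At $x\notin\gamma_i$ one of them is $-1$, and at a point through which $\gamma_i$ passes two of them are $0$.
In both cases their sum is at most $\val x-2\leq M(x)$.
At an end of $\gamma_0$ the sum is $\val x-1$ if $A\neq B$ and $\val x$ if $A=B$, and this equals $M(x)$.
\qed

The tropical determinant $\tdet$ of a square matrix is the minimum, over all permutations, of the sum of the corresponding entries.
We have the following theorem.

\begin{theorem}\label{thm:cramer}
For every break divisor (\ref{eq:break}), we have
\begin{align}
f_D(x)=\tdet
\begin{pmatrix}
\phi_0(x)&\phi_0(P_1)&\cdots&\phi_0(P_g)\\
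\vdots&\vdots&&\vdots\\
\phi_g(x)&\phi_g(P_1)&\cdots&\phi_g(P_g)
\end{pmatrix}.
\label{eq:cramer}
\end{align}
In particular, $f_D$ vanishes on $\gamma_0$ and its slopes are $0$ or $\pm1$.
\end{theorem}

(Proof)\quad
Denote the right hand side by $f$.
Expanding along the first column, we obtain
\begin{align}
f=\min_{0\leq i\leq g}(c_i+\phi_i),
\label{eq:expand}
\end{align}
where $c_i$ is the tropical minor omitting that column and the row of $\phi_i$.
All entries are non-negative and $\phi_j(P_j)=0$.
Hence $c_0=0$ and $\min f=0$.
For $j\geq1$, a term of $c_j$ consists of a chain of indices from $0$ to $j$ and a permutation of the remaining indices, and the identity permutation contributes $0$.
Therefore
\begin{align}
c_j=\min\left\{\phi_{i_0}(P_{i_1})+\cdots+\phi_{i_{q-1}}(P_{i_q})\ \middle|\ i_0=0,\ i_q=j\right\}.
\label{eq:chain}
\end{align}
Allowing repeated indices does not change this minimum.
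It follows that
\begin{align}
f(P_j)=c_j=\min_{i\neq j}\left(c_i+\phi_i(P_j)\right),\qquad j=1,\ldots,g.
\label{eq:tie}
\end{align}

Call $D$ generic if both $D$ and $\sigma(D)$ are interior, and first assume that $D$ is generic.
By (\ref{eq:tie}), the minimum (\ref{eq:expand}) at $P_j$ is attained by $j$ and by some $i\neq j$.
The function $\phi_j$ vanishes near $P_j$.
Since $P_j\notin\gamma_i$, the function $\phi_i$ has an outgoing slope $-1$ there.
Thus both outgoing slopes of $f$ at $P_j$ are non-positive and one is negative, so $\ord_{P_j}f\geq1$.
By lemma \ref{lem:phi}, the divisor $M+(f)-D$ is effective.
It is equivalent to the interior break divisor $\sigma(D)$, and hence equal to it by theorem \ref{thm:break}.

Interior break divisors form an open dense subset of $\B$, and $\sigma$ is a homeomorphism.
Hence generic divisors are dense in $e_1\times\cdots\times e_g$.
On this product $f$ varies continuously in the uniform norm.
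For every rational function $h$, integration by parts gives
\begin{align*}
\sum_xh(x)\ord_xf=\sum_xf(x)\ord_xh.
\end{align*}
The right hand side is continuous in $f$, and a divisor is determined by its pairings with all $h$.
Therefore the identity $M+(f)=D+\sigma(D)$ passes to the limit and holds for every $D$.
\qed

\subsection{Hyperplane sections}
The formula (\ref{eq:cramer}) describes a stable intersection.
Put $Z_i=M+(\phi_i)\geq0$.
For each $i$ and $y\in\Gamma$, attach $Z_i(y)$ half rays at $y$, on which $\phi_i$ grows with slope $1$ and the other $\phi_j$ are constant.
On the resulting graph $\hat\Gamma$ we have $(\phi_i)=-M$ for all $i$.
Hence
\begin{align*}
\Phi_T=(\phi_0:\cdots:\phi_g):\hat\Gamma\to\R^{g+1}/\R(1,\ldots,1)\subset\mathbb{TP}^g
\end{align*}
is a balanced parametrized tropical curve of degree $2g$.
It depends on $T$ but not on $P_1,\ldots,P_g$.

Let $\Pi_D$ be the hyperplane defined by $\min_i(c_i+\xi_i)$, where $\xi_0,\ldots,\xi_g$ are the coordinates.
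This is the hyperplane through $\Phi_T(P_1),\ldots,\Phi_T(P_g)$ given by the tropical Cramer rule of \cite{RST}.
The stable intersection of a tropical curve with a hypersurface is the divisor of the defining polynomial restricted to the curve (see \cite{AR,Rau}).
Here it is the divisor $M+(\min_i(c_i+\phi_i))$ on $\hat\Gamma$.

\begin{corollary}\label{cor:hyper}
The stable intersection of $\Phi_T$ with $\Pi_D$ is $D+\sigma(D)$.
\end{corollary}

(Proof)\quad
By theorem \ref{thm:cramer}, it suffices to show that $\min_i(c_i+\phi_i)$ is constant on the half rays.
This holds if, whenever $Z_i(y)>0$, the minimum at $y$ is attained by an index other than $i$.
The condition is closed in $(P_1,\ldots,P_g)$, so we may assume that $D$ is generic.

Suppose that $Z_i(y)>0$ and only $i$ attains the minimum at $y$.
Then $Z_i(y)=(D+\sigma(D))(y)$, and $y$ is not a point of $D$ by (\ref{eq:tie}).
Thus $y$ is a point of $\sigma(D)$, so it lies inside an edge and $Z_i(y)=1$.
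Inside an edge, however, $\phi_i$ either vanishes identically or has slopes $\pm1$, so its order is even.
This is a contradiction.
\qed

For any $O\in\Gamma$ we have $\sigma_{AO}(\sigma_{BO}(D))\sim D+A-B$.
By theorem \ref{thm:break}, every element of ${\rm Pic}^0(\Gamma)$ is a sum of $g$ differences of points.
Thus we obtain the following.

\begin{corollary}\label{cor:group}
On every tropical Jacobian, translation by a difference of two points is realized exactly by two hyperplane sections as in corollary \ref{cor:hyper}.
An arbitrary translation is realized by at most $2g$ of them.
\qed
\end{corollary}

\subsection{Theta functions}
The tropical theta function of a real chain $z$ is
\begin{align*}
\Theta(z)=\min_{\eta\in\Lambda}\left(\tfrac12\langle\eta,\eta\rangle+\langle\eta,z\rangle\right).
\end{align*}
It depends only on the vector $(\langle\alpha_j,z\rangle)_j$.
The next formula is a tropical analogue of the classical expression for a differential of the third kind with prescribed zeros \cite{Fay}.

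\begin{proposition}\label{prop:theta}
Fix a vertex $O$.
There is a bijection $\zeta:\B\to J(\Gamma)$ with the following properties.
The difference $\zeta(D)-\zeta(D')$ is the Abel-Jacobi image of $D-D'$.
Moreover, for any vertices $A,B,x$, any paths $\varpi_A,\varpi_B,\varpi_x$ from $O$ to them, and any chain $z$ representing $\zeta(D)$, we have
\begin{align}
f^{AB}_D(x)={}&\Theta(z-\varpi_x)+\Theta(z+\varpi_x-\varpi_A-\varpi_B)-\Theta(z-\varpi_A)-\Theta(z-\varpi_B)\nonumber\\
&+\langle\varpi_x-\varpi_A,\varpi_x-\varpi_B\rangle.
\label{eq:theta}
\end{align}
\end{proposition}

(Proof)\quad
See appendix \ref{app:theta}.
\qed

\section{A geometric realization of UD-pTL by hyperplanes}
\label{sec:toda}
\subsection{UD-pTL and its spectral curve}
The UD-pTL is the map
\begin{align}
\bar J_n=\min\left(W_n,\ J_n+\max_{0\leq k\leq g}\sum_{l=1}^k(J_{n-l}-W_{n-l})\right),\qquad
\bar W_n=J_{n+1}+W_n-\bar J_n
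\label{eq:toda}
\end{align}
on real sequences indexed by $n\in\Z/(g+1)\Z$ with $\sum J_n<\sum W_n$.
Let $C_{g+1-k}$ be the least sum of $k$ pairwise non-adjacent entries of the cyclic sequence $(J_1,W_1,\ldots,J_{g+1},W_{g+1})$.
In particular, $C_{g+1}=0$ and $C_0=\sum J_n$.
These numbers and $L=\sum(J_n+W_n)$ are conserved \cite{IT1}.
We denote a non-empty isolevel set by $\mathcal T_C$.

Put $\lambda_k=C_{g-k}-C_{g-k+1}$ for $0\leq k\leq g$, and $\delta_k=\lambda_k-\lambda_{k-1}$ for $1\leq k\leq g$.
The sets of entries above are the matchings of an even cycle.
Exchanging along an alternating path turns matchings of sizes $k-1$ and $k+1$ into two distinct matchings of size $k$.
Hence $\delta_k\geq0$, and $\delta_k>0$ if the entries are linearly independent over $\mathbb Q$.
We call $C$ smooth if all $\delta_k$ are positive.

Adding a constant to all variables commutes with (\ref{eq:toda}), so we normalize $\lambda_0=\min_n(J_n,W_n)=0$.
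The spectral curve $\tilde\Gamma\subset\R^2$ is defined by
\begin{align*}
\min\left(2Y,\ Y+\chi(X),\ L\right),\qquad
\chi(X)=\min_{0\leq i\leq g+1}(C_i+iX)=\sum_{k=0}^g\min(X,\lambda_k).
\end{align*}
It is a ladder.
Its lower rail is $Y=\chi(X)$, its upper rail is $Y=L-\chi(X)$, and its $k$-th rung joins $V_k'=(\lambda_k,\chi(\lambda_k))$ to $V_k=(\lambda_k,L-\chi(\lambda_k))$.
This rung has length
\begin{align*}
p_k=L-2\chi(\lambda_k)\geq L-2C_0>0.
\end{align*}
The edges $V_{k-1}V_k$ and $V_{k-1}'V_k'$ have lattice length $\delta_k$.

Let $\Gamma$ be the compact ladder with these lengths.
If $\delta_k=0$, we contract the two rail edges but keep the rungs distinct, so $\Gamma$ always has genus $g$.
Let $\iota$ be the reflection $Y\mapsto L-Y$.
The functions $\min(X,X_0)$, and the functions $\min(t,t_0,p_k-t)$ of the height $t$ on a rung (extended by zero), show that
\begin{align}
x+\iota(x)\sim V_0+V_0'\quad(x\in\Gamma),\qquad K_\Gamma\sim(g-1)(V_0+V_0').
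\label{eq:hyper}
\end{align}

\subsection{Theta function solutions}
Let $\alpha_k$ be the counterclockwise cycle formed by the rungs $k-1$ and $k$ and the rails between them.
Let $s$ be the path from $V_0'$ to $V_0$ along the $0$-th rung, and $\tau$ the path from $V_0'$ to $V_g'$ along the lower rail.
Their vectors are $(-L,0,\ldots,0)$ and $(\delta_1,\ldots,\delta_g)$.
Put $\Theta_n^t=\Theta(z+ns+t\tau)$ and
\begin{align}
J_n^t&=\Theta_{n-1}^t+\Theta_n^{t+1}-\Theta_{n-1}^{t+1}-\Theta_n^t,\nonumber\\
W_n^t&=\Theta_{n-1}^{t+1}+\Theta_{n+1}^t-\Theta_n^t-\Theta_n^{t+1}+L.
\label{eq:IT}
\end{align}
We use the following theorem of Inoue and Takenawa, in the form stated in \cite[section 3.2]{II2}.

\begin{theorem}[\cite{IT2,IT3}]\label{thm:IT}
If $C$ is smooth, then (\ref{eq:IT}) solves (\ref{eq:toda}), and $z\mapsto(J_n^0,W_n^0)_n$ is a bijection $J(\Gamma)\to\mathcal T_C$.
\qed
\end{theorem}

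\begin{lemma}\label{lem:singular}
For every $C$, (\ref{eq:IT}) solves (\ref{eq:toda}) and defines a surjection $J(\Gamma)\to\mathcal T_C$.
\end{lemma}

(Proof)\quad
The matrix $\Omega$ is positive definite even if some $\delta_k$ vanish.
Hence (\ref{eq:IT}) is continuous in $C$ and in the vector of $z$.
The map (\ref{eq:toda}) and the conserved quantities are also continuous.
Approximating $C$ by smooth values, we see that (\ref{eq:IT}) is a solution lying in $\mathcal T_C$.

Conversely, every state is a limit of normalized states with smooth values of $C$.
By theorem \ref{thm:IT}, these come from vectors in the fundamental domains $\Omega[0,1]^g$, which are uniformly bounded.
The limit of a convergent subsequence gives the required $z$.
\qed

\subsection{Time evolution}
Write $\sigma_-,f^-$ for the objects attached to $(A,B)=(V_g,V_0')$, and $\sigma_+,f^+$ for those attached to $(V_g,V_0)$.
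Starting from $D_1=D\in\B$, we apply the two involutions alternately and evaluate one determinant (\ref{eq:cramer}) at each step:
\begin{align*}
J_n&=f^-_{D_n}(V_0),&D_n^*&=\sigma_-(D_n),\\
W_n&=f^+_{D_n^*}(V_0'),&D_{n+1}&=\sigma_+(D_n^*).
\end{align*}
Put $\Psi(D)=(J_n,W_n)_{1\leq n\leq g+1}$.

\begin{theorem}\label{thm:toda}
For every $C$, the map $\Psi$ is a surjection $\B\to\mathcal T_C$.
It is a bijection if $C$ is smooth.
The time evolution (\ref{eq:toda}) sends $\Psi(D)$ to $\Psi(\bar D)$, where
\begin{align*}
\bar D=\iota(\sigma_-(D)).
\end{align*}
Thus the hyperplane $\Pi_D$ for $(A,B)=(V_g,V_0')$ cuts out exactly $D+\iota(\bar D)$.
\end{theorem}

(Proof)\quad
Use proposition \ref{prop:theta} with $O=V_0'$.
Since $D_{n+1}\sim D_n+V_0-V_0'$, there is a chain $z$ such that $z+ns$ represents $\zeta(D_n)$ for all $n$.
Let $\tau'$ be the upper rail from $V_0$ to $V_g$.
We choose the paths $0$, $s$, and $s+\tau'$ to $V_0'$, $V_0$, and $V_g$, respectively.
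The chains $\tau'$ and $-\tau$ have the same vector, and $\langle s,\tau'\rangle=0$, $\langle s,s\rangle=L$.
Hence (\ref{eq:theta}) gives
\begin{align*}
f^-_{D_n}(V_0)&=\Theta_{n-1}^0+\Theta_n^1-\Theta_{n-1}^1-\Theta_n^0,\\
f^+_{D_{n+1}}(V_0')&=\Theta_{n+1}^0+\Theta_{n-1}^1-\Theta_n^1-\Theta_n^0+L.
\end{align*}
Since $f^+_{D_{n+1}}=f^+_{D_n^*}$, the state $\Psi(D)$ is (\ref{eq:IT}) at $t=0$.
Theorem \ref{thm:IT} and lemma \ref{lem:singular} now give the first two statements.

The isometry $\iota$ preserves $\B$.
By (\ref{eq:hyper}), we have
\begin{align*}
\bar D\sim g(V_0+V_0')-(K_\Gamma+V_g+V_0'-D)\sim D+V_g'-V_0'.
\end{align*}
Therefore $\zeta(\bar D)=\zeta(D)+\tau$, which is the shift $t\mapsto t+1$ in (\ref{eq:IT}).
\qed

\begin{example}\rm
We take the example in the appendix of \cite{N3}, normalized by subtracting $1$ from all variables.
Then $g=2$, $J=(2,1,0)$, $W=(2,1,3)$, $\lambda_k=k$, and $(p_0,p_1,p_2)=(9,5,3)$.
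The points on the spectral curve are $P_1=(0,6)$ and $P_2=(1,4)$, and $T$ consists of the rails and the last rung.
For $(A,B)=(V_2,V_0')$ we find
\begin{align*}
f^-_D=\tdet\begin{pmatrix}\phi_0&5&2\\ \phi_1&0&2\\ \phi_2&4&0\end{pmatrix}
=\min(\phi_0,\ 5+\phi_1,\ 2+\phi_2).
\end{align*}
Its value at $V_0$ is $2=J_1$.
At height $t$ above the lower rail, it equals $\min(t,5,11-t)$ on the $0$-th rung and $\min(t,2,6-t)$ on the first rung.
Hence $\sigma_-(D)=(0,5)+(1,6)$ and $\bar D=(0,4)+(1,3)$, in agreement with the orbit listed in \cite{N3}.

The curve $K_1$ of \cite{N2} for this state is defined by $\min(Y,2+2X,2+X,3)$.
It passes through $P_1$ and $P_2$, but its stable intersection with $\tilde\Gamma$ is $V_0+V_1+V_2'+(0,2)+(1,3)$.
This contains none of the four points of $D+\sigma_-(D)$.
So the equality of divisors in \cite[proposition 4]{N2} holds here only up to linear equivalence, which is how \cite{N3} treats it.
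\end{example}

\subsection{Dependence on the spanning tree}
The $g+1$ coordinates in (\ref{eq:cramer}) are adapted to the tree of $D$.
We show that for $g\geq2$ they cannot be replaced by $g+1$ fixed functions in $R(M)$.
The first step holds on any tropical curve.

\begin{lemma}\label{lem:path}
For every simple path $\pi$ from $A$ to $B$, there exists $D\in\B$ such that $f_D=\dist(\cdot,\pi)$.
\end{lemma}

(Proof)\quad
Extend $\pi$ to a spanning tree $T$ containing a shortest path from each vertex to $\pi$.
Then $\gamma_0=\pi$, and the maximum of $\phi_0$ on $\gamma_i$ is attained at a point $P_i\in e_i$.
Hence $\phi_0\leq\phi_0(P_i)+\phi_i$ on $\Gamma$.
Applying this inequality along a chain in (\ref{eq:chain}), we obtain $\phi_0\leq c_j+\phi_j$ for all $j$.
Thus $f_D=\phi_0$.
\qed

\begin{proposition}
Let $C$ be smooth and $(A,B)=(V_g,V_0')$.
The least number of functions $\psi_i\in R(M)$ such that every $f^-_D$ has the form $\min_i(a_i+\psi_i)$ is $2^g$.
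\end{proposition}

(Proof)\quad
A simple path from $V_0'$ to $V_g$ uses exactly one of the two rail edges between consecutive rungs, and every choice occurs.
So there are $2^g$ such paths.

For the lower bound we use an argument of the kind in \cite{HMY}.
Let $\pi$ be one of these paths and $\phi=\dist(\cdot,\pi)$.
By lemma \ref{lem:path}, some $\psi=a_i+\psi_i$ satisfies $\psi\geq\phi$ and $\psi(A)=0$.
The divisor $M+(\phi)$ has no point on $\pi$, so $\ord_x(\psi-\phi)\geq0$ for $x\in\pi$.
If $\psi-\phi$ vanishes at such a point, its outgoing slopes are non-negative with non-positive sum, so it vanishes nearby.
Hence $\psi=0$ on $\pi$, and $\pi$ is precisely the set where $\psi_i$ is minimal.
Different paths therefore require different $\psi_i$.

For the upper bound, note that each cycle $\gamma_i$ is formed by two rungs and the rails between them.
The first and last points of $\gamma_0$ on $\gamma_i$ lie on different rungs.
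Joining them by either arc of $\gamma_i$, we obtain simple paths $\pi,\pi'$ from $A$ to $B$ with $\gamma_i\subset\pi\cup\pi'\subset\gamma_0\cup\gamma_i$.
Since $c_i\geq0$, the term $c_i+\phi_i$ in (\ref{eq:expand}) may be replaced by $c_i+\dist(\cdot,\pi)$ and $c_i+\dist(\cdot,\pi')$.
Thus the $2^g$ functions $\dist(\cdot,\pi)$ suffice.
\qed

\section{A geometric realization of UD-pTL by plane curves}
\label{sec:plane}
We now assume that $C$ is smooth, so that $\Gamma$ is the union of the bounded edges of $\tilde\Gamma$.
Put $M=K_\Gamma+V_g+V_0'$.
For a tropical Laurent polynomial $H$, the stable intersection of its curve with $\tilde\Gamma$ is the divisor $(H|\tilde\Gamma)$.
An \emph{exact plane realization} is a family $\{H_D\}_{D\in\B}$ with a common Newton polygon such that
\begin{align}
(H_D|\tilde\Gamma)=D+\iota(\bar D)+E
\label{eq:exact}
\end{align}
for a divisor $E$ independent of $D$.
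Its width and height are the lengths of the projections of the polygon to the axes of the exponents of $X$ and $Y$, respectively.
Put
\begin{align*}
\rho=\sum_{j=1}^g\frac{p_{j-1}+p_j}{2\delta_j}=\frac{g(g+1)}2+\sum_{j=1}^g\frac{p_j}{\delta_j},
\end{align*}
where we use $p_{j-1}-p_j=2(g+1-j)\delta_j$.

\subsection{A curve cutting out given points}
With $\lceil\ \rceil$ denoting the ceiling, define the integers
\begin{align*}
a_j=1+\left\lceil\frac{p_j}{2\delta_j}\right\rceil,\qquad
b_j=1+\left\lceil\frac{p_{j-1}}{2\delta_j}\right\rceil,\qquad
\nu_k=\sum_{j=k+1}^g(a_j+b_j)
\end{align*}
for $1\leq j\leq g$ and $0\leq k\leq g$.
Put $w=\nu_0$.
Let $G(X)$ be the continuous function with $G(0)=0$ whose slope is $w$ for $X<0$, $\nu_j+b_j$ on $[\lambda_{j-1},\lambda_j]$, and $0$ for $X>\lambda_g$.
At $\lambda_k$ its slope drops by $m_k=b_k+a_{k+1}$, where $b_0=a_{g+1}=0$.
Put $\ell_k(X)=G(\lambda_k)+\nu_k(X-\lambda_k)$.
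All these data depend only on the conserved quantities.

Given $D\in\B$, let $f=f^-_D$ be the determinant (\ref{eq:cramer}), extended by constants to the half rays of $\tilde\Gamma$.
Let $u(X)$ and $v(X)$ be its values on the upper and lower rails, and let $r_k$ be its maximum on the $k$-th rung.
Define
\begin{align}
H_D(X,Y)=\min\left\{(G+v-\chi)(X)+Y,\ \ (G+u-\chi)(X)+L-Y,\ \ \min_{0\leq k\leq g}\left(r_k+\ell_k(X)\right)\right\}.
\label{eq:H}
\end{align}

\begin{theorem}\label{thm:plane}
The family (\ref{eq:H}) is an exact plane realization of height $2$ and width $w<\rho+4g$.
Its fixed part $E=\sum_km_k(V_k+V_k')-M$ is effective and supported on the vertices.
\end{theorem}

(Proof)\quad
The functions $u$ and $v$ are concave between consecutive $\lambda_k$, because $f\in R(M)$.
Their slopes are $0$ or $\pm1$.
Hence the slopes of $u-\chi$ and $v-\chi$ increase by at most $3$ at $\lambda_1,\ldots,\lambda_{g-1}$, and by at most $2$ at $\lambda_0$ and $\lambda_g$.
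Since $a_j,b_j\geq2$, both $G+u-\chi$ and $G+v-\chi$ are concave.
Thus $H_D$ is a tropical Laurent polynomial.
Its slopes as $X\to\pm\infty$ show that its Newton polygon has the vertices $(0,\pm1)$, $(w-g-1,\pm1)$, and $(w,0)$.
The bound on $w$ follows from the definitions of $a_j$ and $b_j$.

We claim that $H_D=f+G$ on $\tilde\Gamma$.
After subtracting $G$, the terms of (\ref{eq:H}) become
\begin{align}
v(X)+Y-\chi(X),\qquad u(X)+L-\chi(X)-Y,\qquad r_k+(\ell_k-G)(X).
\label{eq:three}
\end{align}
We first show that none of them is less than $f$.

For the first two terms, this holds on the rungs because $f$ is $1$-Lipschitz.
On the rails it amounts to $|u-v|\leq L-2\chi$.
This inequality holds for $X\geq\lambda_g$, again by the Lipschitz property.
It persists for $X<\lambda_g$, where the slope of $L-2\chi$ is at most $-2$ and that of $u-v$ lies in $[-2,2]$.

For the last term, note that $\ell_k-G$ is convex and has its minimum $0$ at $\lambda_k$.
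On $[\lambda_{j-1},\lambda_j]$ its slope is at least $a_j$ if $j>k$, and at most $-b_j$ if $j\leq k$.
Therefore
\begin{align*}
(\ell_k-G)(X)\geq|X-\lambda_k|\quad(0\leq X\leq\lambda_g),\qquad
(\ell_k-G)(\lambda_j)\geq|\lambda_j-\lambda_k|+\frac{p_j}2\quad(j\neq k).
\end{align*}
So on $\Gamma$ the function $\ell_k-G$ is at least the distance to the $k$-th rung, and hence $r_k+\ell_k-G\geq f$.
This extends to the half rays, along which $f$ is constant and $\ell_k-G$ does not decrease.

It remains to see that $f$ is attained.
The first term of (\ref{eq:three}) equals $f$ on the lower rail, and the second equals $f$ on the upper rail.
On the $k$-th rung, $f$ is concave with slopes in $\{1,0,-1\}$.
At height $t$ it therefore equals $\min(f(V_k')+t,\ r_k,\ f(V_k)+p_k-t)$, and these three expressions occur in (\ref{eq:three}).
This proves the claim.

Finally, $(G|\tilde\Gamma)=\sum_km_k(V_k+V_k')$.
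Together with (\ref{eq:fD}) and $\sigma_-(D)=\iota(\bar D)$, this gives (\ref{eq:exact}).
\qed

\subsection{A lower bound for the degree}
The polygon in theorem \ref{thm:plane} cannot be made much smaller.

\begin{theorem}\label{thm:lower}
Every exact plane realization has height at least $2$ and width at least $\rho$.
\end{theorem}

(Proof)\quad
Two tropical polynomials with the same Newton polygon have a bounded difference.
By (\ref{eq:fD}) and (\ref{eq:exact}), the function $H_D-H_{D'}-f^-_D+f^-_{D'}$ on $\tilde\Gamma$ is bounded and has divisor zero.
It is constant on the half rays, and hence constant by the maximum principle.
After adding constants to the polynomials, we may therefore assume that the restriction of $H_D-f^-_D$ to $\Gamma$ is independent of $D$.

Let $\pi_k$ be the path from $V_0'$ to $V_g$ which uses the $k$-th rung and no other rung.
By lemma \ref{lem:path}, we can choose $D^{(k)}\in\B$ whose function $f^-$ is $\dist(\cdot,\pi_k)$.
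On the $0$-th rung this function vanishes for $k=0$, and has an interior zero of order $2$ for $k=1$.
Since $H_{D^{(0)}}$ is concave, the slope of $H_{D^{(1)}}$ along this vertical segment drops by at least $2$.
Thus the height is at least $2$.

Put $h_k(X)=H_{D^{(k)}}(X,L/2)$.
These functions are concave, and their slopes lie in a common interval $I$ whose length is the width.
The point $(\lambda_j,L/2)$ is the midpoint of the $j$-th rung, and $\pi_k$ contains an end of every rung.
So the distance from this point to $\pi_k$ is $p_j/2$ for $j\neq k$, and $0$ for $j=k$.
Hence there are numbers $y_0,\ldots,y_g$ such that
\begin{align*}
h_k(\lambda_j)=y_j\quad(j\neq k),\qquad h_k(\lambda_k)=y_k-\frac{p_k}2.
\end{align*}
The mean slopes of $h_j$ and $h_{j-1}$ on $[\lambda_{j-1},\lambda_j]$ are, respectively,
\begin{align*}
\mu_j^-=\frac{y_j-y_{j-1}}{\delta_j}-\frac{p_j}{2\delta_j},\qquad
\mu_j^+=\frac{y_j-y_{j-1}}{\delta_j}+\frac{p_{j-1}}{2\delta_j}.
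\end{align*}
Both lie in $I$.
For $1\leq j<g$, concavity of $h_j$ gives $\mu_j^-\geq\mu_{j+1}^+$.
Thus the $g$ intervals $[\mu_j^-,\mu_j^+]\subset I$ have disjoint interiors, and their total length is $\rho$.
\qed

The least width therefore lies in $[\rho,\rho+4g)$.
If the $\lambda_k$ are fixed and $L\to\infty$, then $\rho$ grows linearly in $L$.
So no bound in terms of $g$ alone exists, even for $g=1$.
For comparison, the curves of \cite{N2} have height $1$ and width at most $g+1$.

\subsection{Other plane curves}
Without the estimate of the degree, the passage to plane curves works in general.
Recall that a tropical plane curve is smooth if its dual subdivision is a unimodular triangulation.

\begin{proposition}\label{prop:general}
Let $\tilde\Gamma$ be any smooth tropical plane curve of positive genus.
Let $\Gamma$ be the union of its bounded edges, with their lattice lengths, and let $N$ be a divisor supported on the vertices.
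Then there exist a polygon and a divisor $E$ supported on the vertices with the following property.
For every $f\in R(N)$, some tropical Laurent polynomial $H$ with that Newton polygon satisfies
\begin{align*}
(H|\tilde\Gamma)=N+(f)+E.
\end{align*}
\end{proposition}

(Proof)\quad
See appendix \ref{app:general}.
\qed

Taking $N=M$ and $f$ as in (\ref{eq:cramer}), we obtain an explicit exact realization of $\sigma_{AB}$ by plane curves for any vertices $A,B$.
Now take $N=3D_0$, where $D_0\in\B$ is supported on the vertices.
Then any three break divisors with $D_1+D_2+D_3\sim3D_0$ are cut out by one plane curve, up to a fixed part.
In \cite[section 5.2]{N2}, the corresponding statement for hyperelliptic curves assumes that the rational function is given by a tropical polynomial.

\section{Concluding remarks}
We have obtained a Cramer formula for residual divisors on every tropical curve, and from it an exact realization of the UD-pTL on its whole phase space.
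In $\mathbb{TP}^g$ a hyperplane suffices.
In the plane, the necessary width is, up to $4g$, the sum $\rho$ of the aspect ratios of the bounded faces of the spectral curve.
The reason is that neighbouring rungs may be close in the plane while their midpoints are far apart on $\Gamma$.

Corollary \ref{cor:group} uses neither planarity nor hyperellipticity.
It therefore applies to translations on the Jacobians in \cite{II1,George} as well.
Our results concern only the tropical part of \cite{N2}, and our coefficients are expressed through the points of $D$, from which theorem \ref{thm:toda} recovers the state.
We have not written the coefficients of (\ref{eq:H}) in closed form in $J_n$ and $W_n$, nor determined the least width exactly.

\appendix
\section{Proof of proposition \ref{prop:theta}}
\label{app:theta}
We use the orientations attached to break divisors in \cite{MZ,ABKS}.
Let $D$ be interior, so that $\Gamma\setminus D$ is a tree.
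For a vertex $y$, let $\omega_y$ be the chain which covers this tree once and is oriented away from $y$.
Then
\begin{align*}
\partial\omega_O=2D-K_\Gamma-2O.
\end{align*}
Let $\zeta(D)$ be the class of $\omega_O/2$.
For two interior break divisors $D$ and $D'$, the difference of these chains is integral and has boundary $D-D'$.
Thus $\zeta$ agrees with a translate of the Abel-Jacobi map.
By theorem \ref{thm:break}, it extends to a homeomorphism $\B\to J(\Gamma)$ with the first property.

Put $\vartheta(z)=\Theta(z)+\frac12\langle z,z\rangle=\min_{\eta\in\Lambda}\frac12\langle z+\eta,z+\eta\rangle$, which is $\Lambda$-periodic.
Expanding the squares shows that the right hand side of (\ref{eq:theta}) equals its first four terms with $\Theta$ replaced by $\vartheta$.
Hence it is independent of the choice of $z$ and of the paths.
Both sides of (\ref{eq:theta}) are continuous in $(P_1,\ldots,P_g)$.
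So we may assume that $D$ is interior, that $z=\omega_O/2$, and that the paths lie in $T$.
Write $f=f_D^{AB}$.

First we show that $f$ does not decrease along $\omega_A$.
For $a\geq0$, the set $S=\{f\leq a\}$ is the union of the closed $(a-c_i)$-neighbourhoods of those $\gamma_i$ with $c_i\leq a$.
It is connected, because each cycle in a minimizing chain (\ref{eq:chain}) meets the preceding neighbourhood.
If $P_j\in S$, then $\gamma_j\subset S$ by (\ref{eq:tie}).
So a path in $S$ through $P_j$ can be diverted around $\gamma_j$, which contains no other point of $D$.
Hence $S\setminus D$ is a connected subset of the tree $\Gamma\setminus D$ containing $A$.
This proves the assertion, and the slope $f'$ along $\omega_A$ is $0$ or $1$.

Next, identify an integral chain $m$ with its multiplicity along $\omega_A$, and put
\begin{align*}
\mathcal E(m)=\tfrac12\langle m,m+\omega_A\rangle=\int_\Gamma\frac{m(m+1)}2.
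\end{align*}
For a simple path, this is the length travelled in the direction of $\omega_A$, which we call the cost.
We claim that
\begin{align}
f(x)=\min\left\{\mathcal E(m)\mid\partial m=x-B\right\}.
\label{eq:energy}
\end{align}
Since $f(B)=0$, every such $m$ satisfies
\begin{align*}
f(x)=\int_\Gamma mf'\leq\int_\Gamma\max(m,0)\leq\mathcal E(m).
\end{align*}
Conversely, by moving against $\omega_A$ one reaches all of $\gamma_0$ from $B$, and all of $\gamma_j$ from $P_j$, at no cost.
Alternate these moves with the shortest paths occurring in (\ref{eq:chain}) and (\ref{eq:expand}).
This gives a walk from $B$ to $x$ of cost at most $f(x)$.
Erasing its loops proves (\ref{eq:energy}).

Finally, $z-\varpi_y=\omega_y/2$ for $y=A,B,x$.
We have $\Theta(\omega_y/2)=0$, because $k(k+1)\geq0$ for all integers $k$.
So three of the theta functions in (\ref{eq:theta}) vanish.
With $\varpi=\varpi_x-\varpi_B$, the remaining one is
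\begin{align*}
\Theta\left(\tfrac12\omega_A+\varpi\right)=\min_{\eta\in\Lambda}\mathcal E(\varpi+\eta)-\mathcal E(\varpi)=f(x)-\mathcal E(\varpi).
\end{align*}
Here $\mathcal E(\varpi)$ is the length of the common part of the tree paths from $A$ to $x$ and from $B$ to $x$.
It equals $\langle\varpi_x-\varpi_A,\varpi_x-\varpi_B\rangle$, and (\ref{eq:theta}) follows.
\qed

\section{Proof of proposition \ref{prop:general}}
\label{app:general}
Let $F$ define $\tilde\Gamma$.
Every $f\in R(N)$ is concave on each edge, and its slopes are bounded in absolute value by the degree $d$ of the positive part of $N$ \cite{GK}.
Extend $f$ by constants to the half rays.

For each edge or half ray $e$, choose an integral linear form $\xi_e$ of slope $1$ along $e$.
Let $G_e$ be the sum of the two affine terms of $F$ which are minimal on $e$.
Then $G_e-2F\geq0$, with equality exactly on $e$.
Let $k$ range over the integers with $|k|\leq d$ if $e$ is bounded, and let $k=0$ otherwise.
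Put
\begin{align*}
\ell_{e,k}=k\xi_e+\max_e(f-k\xi_e).
\end{align*}
By concavity, $f=\min_k\ell_{e,k}$ on $e$.

We claim that there is a positive integer $m$, independent of $f$, such that
\begin{align}
f-\ell_{e,k}\leq m(G_e-2F)\quad\mbox{on $\tilde\Gamma$, for all $e$ and $k$.}
\label{eq:penalty}
\end{align}
The left hand side is non-positive on $e$, and its slopes are bounded independently of $f$.
On the compact graph $\Gamma$, the piecewise linear function $G_e-2F$ is at least a positive multiple of $\dist(\cdot,e)$.
This gives (\ref{eq:penalty}) on $\Gamma$ for large $m$.
On a half ray, $G_e-2F$ has non-negative outgoing slope.
If this slope is positive, a large $m$ again suffices.
If it is zero, both exponents in $G_e$ lie on one side of the Newton polygon of $F$.
Then $e$ is itself a half ray, so $k=0$ and both sides of (\ref{eq:penalty}) are constant on the half ray considered.
This proves the claim.

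Put $H=\min_{e,k}(\ell_{e,k}+mG_e)$.
Its Newton polygon does not depend on $f$, and $H=f+2mF$ on $\tilde\Gamma$ by (\ref{eq:penalty}).
The proposition follows with $E=2m(F|\tilde\Gamma)-N$.
\qed

\end{document}
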